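\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[a4paper]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\def\R{\mathbb{R}}
\def\h{\mathbb{H}}
\def\hr{\mathbb{H}^2\times\mathbb{R}}

\title[Meanders and minimal surfaces in $\mathbb{H}^2\times\mathbb{R}$]{Meanders and embedded minimal surfaces in $\mathbb{H}^2\times\mathbb{R}$ with total curvature $-4\pi$ or $-6\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Castro-Infantes and Rodr\'\i guez, of the topology and the possible asymptotic boundaries of complete embedded minimal surfaces in $\hr$ with total curvature $-4\pi$ or $-6\pi$. Two horizontal slices show that the polygon at infinity of an embedded end is a closed meander, whether or not some of its vertices coincide. The classification is then read from the meanders on at most eight points. For $-6\pi$ the resulting list contains two degenerate configurations which the original argument also allows, but which are missing from the original statement.
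\end{abstract}

\maketitle

\section{Introduction}

In $\R^3$, a complete minimal surface with small total curvature is very rigid. Osserman~\cite{oss} showed that the value $-4\pi$ is attained only by the catenoid and Enneper's surface, and Schoen~\cite{sch} showed that finite total curvature and two embedded ends single out the catenoid.

The corresponding theory in $\hr$ was started by Hauswirth and Rosenberg~\cite{hr}, who expressed the total curvature in terms of the genus and the ends. By their work and that of Hauswirth, Nelli, Sa Earp and Toubiana~\cite{hnst}, each end is asymptotic to a polygon at infinity. Hauswirth, Menezes and Rodr\'\i guez~\cite{HMR} proved a converse. Total curvature $0$ characterizes vertical planes~\cite{hst}, and $-2\pi$ characterizes the Scherk graph over an ideal quadrilateral~\cite{PR}. For embedded surfaces, the next two values were treated by Castro-Infantes and Rodr\'\i guez~\cite{CIR}. We give a simpler proof of their two main theorems.

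\begin{teo}\label{Th:1}
A complete embedded minimal surface in $\hr$ with total curvature $-4\pi$ is either a horizontal catenoid, or a disk whose polygon at infinity has one of the four forms in Theorem~\ref{th:conf4}.
\end{teo}

\begin{teo}\label{Th:2}
A complete embedded minimal surface in $\hr$ with total curvature $-6\pi$ is a disk, and its polygon at infinity has one of the forms in Theorem~\ref{th:conf6}.
\end{teo}

There is one difference from the statements in~\cite{CIR}. The list of degenerate polygons printed there for $-6\pi$ repeats one configuration and leaves out two. The proof in~\cite{CIR} does not exclude these two, and neither does ours, so they are included in Theorem~\ref{th:conf6}. Remark~\ref{rem:list} gives the exact comparison.

The proof in~\cite{CIR} studies the relative positions of edges with a common ideal point and approximates the polygon by embedded polygons with distinct vertices. It then sorts these by the number of crossings of their projections, and passes to the limit. We need none of these steps. As observed in~\cite[Remark 3.3]{CIR}, the sheets of the surface at one ideal point are ordered. We put all the sheets in a single cyclic order. A high slice of the surface then pairs them without crossings, and so does a low slice. Two such pairings that form a single cycle are a \emph{closed meander}, a classical combinatorial object~\cite{LZ,DGG}, and a small table lists those we need.

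To rule out topology we use Alexandrov reflection in horizontal planes, started by a horizontal translation. This idea comes from~\cite[Theorems 6 and 7]{HMR} and~\cite[Proposition 2.7]{CIR}. We do not quote those results. Instead we prove one statement that covers all our cases, including contact at infinity, by maximizing the mean height of two points on a vertical line. This way of phrasing the reflection method follows Korevaar, Kusner and Solomon~\cite{KKS}. Apart from standard local facts, we quote only the description of the ends and the Schoen-type theorem, which are also the starting point of~\cite{CIR}.

Section~\ref{sec:pre} recalls these two results and contains the reflection argument. Section~\ref{sec:emb} relates embedded ends to meanders. Theorems~\ref{Th:1} and~\ref{Th:2} are deduced in Section~\ref{sec:low}.

\section{Preliminaries}\label{sec:pre}

We write $t$ for the height in $\hr$ and $\sigma_c$ for the reflection in $\{t=c\}$. We identify $\partial_\infty\h^2$ with the unit circle, and take asymptotic boundaries in the product compactification. Throughout, $M\subset\hr$ is a connected complete embedded minimal surface with finite total curvature.

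We use two standard facts about distinct connected properly embedded minimal surfaces (see~\cite{CM}). By the maximum principle, neither lies on one side of the other near a common point. Near a point of tangency, their intersection consists of at least two arcs crossing at that point.

\begin{defi}
A \emph{polygon at infinity} of degree $m\geq0$ is a cyclic sequence of \emph{vertices} $p_1,\dots,p_{2m+2}\in\partial_\infty\h^2$ with $p_j\neq p_{j+1}$. Its \emph{edge} $l_j$ is the geodesic from $p_j$ to $p_{j+1}$. It is a \emph{top edge} if $j$ is odd and a \emph{bottom edge} if $j$ is even. We identify the polygon with the closed curve formed by the top edges at height $+\infty$, the bottom edges at height $-\infty$, and the vertical lines over the vertices.
\end{defi}

Vertices and edges are counted by their indices, so different vertices may occupy the same ideal point. By a \emph{relabelling} we mean a shift or a reversal of the indices. If it exchanges odd and even edges, we also apply $\sigma_0$.

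\begin{teo}[{\cite{hr}, \cite[\S2]{hnst}, \cite[\S1 and Theorem 2]{HMR}}]\label{th:ctf}
The surface $M$ is proper and has bounded second fundamental form, finite genus $g$ and finitely many ends. The asymptotic boundary of each end is a polygon at infinity. If these polygons have degrees $m_1,\dots,m_r$, then
\begin{equation}\label{eq:ctf}
\int_M K=2\pi\Big(2-2g-2r-\sum_{i=1}^r m_i\Big).
\end{equation}
Outside a compact set, $M$ is covered by the following sheets.
\begin{enumerate}
\item For large $T$, the set $M\cap\{t\geq T\}$ has one component for each top edge $l$, the \emph{vertical sheet} of $l$. It is a normal graph over $l\times[T,\infty)$, and its distance to $l\times\R$ tends to zero at infinity. The same holds for $M\cap\{t\le -T\}$ and the bottom edges.
\item For a small horodisk $H$ at an ideal point $p$, the set $M\cap(H\times\R)$ has one component for each vertex $p_j$ located at $p$, the \emph{horizontal sheet} of $p_j$. It meets the vertical sheets of $l_{j-1}$ and $l_j$ and no others. In half-plane coordinates with $p=\infty$ and $H=\{y\geq y_0\}$, it is a graph $x=f_j(y,t)$ over $[y_0,\infty)\times\R$.
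\end{enumerate}
\end{teo}

Let $\Omega\subset\h^2$ be the convex hull of the vertices of all the ends. If a closed half-plane of $\h^2$ misses $\Omega$, even at infinity, then the part of $M$ over it is compact. It is therefore empty, by the maximum principle with vertical planes. Thus $M\subset\Omega\times\R$, and $M$ lies over the interior of $\Omega$ unless it is a vertical plane. In particular, \emph{if $M$ has one end and its degree is $0$, then $M$ is a vertical plane.}

Two families of examples appear in the classification.

\medskip
\noindent\textbf{Scherk graphs.} These are the minimal graphs over convex ideal polygons with boundary values $+\infty$ and $-\infty$ on alternate sides~\cite{CR}.

\medskip
\noindent\textbf{Horizontal catenoids.} These annuli were constructed in~\cite{MoR,p}. They satisfy the following Schoen-type theorem.

\begin{teo}[{\cite{hnst}, \cite[Theorem 5]{HMR}}]\label{th:schoen}
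If $M$ has exactly two ends, both of degree $0$, then $M$ is a horizontal catenoid.
\end{teo}

We close the section with the reflection argument.

\begin{prop}\label{prop:graph}
Suppose that the top edges of $M$ are pairwise distinct sides of $\Omega$, and that some bottom edge is not one of these geodesics. Then $M$ is a vertical graph over a convex domain. In particular, if $M$ has one end and its edges are the consecutive sides of a convex ideal polygon, then $M$ is a Scherk graph.
\end{prop}

\begin{proof}
The second hypothesis gives $\sigma_cM\neq M$ for every $c$. Call two distinct points of $M$ on one vertical line a \emph{pair}, and call their mean height its \emph{level}. Thus the pairs of level $c$ come from the points of $M\cap\sigma_cM$ outside $\{t=c\}$. The two standard facts above have the following consequences.
\begin{itemize}
\item[(a)] \emph{The set of levels is open.} Indeed, near a common point $\sigma_cM$ has points on both sides of $M$, and this persists when $c$ varies slightly.
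\item[(b)] \emph{If $M$ has a vertical tangent plane at height $c$, then $c$ is a level.} Indeed, $M$ and $\sigma_cM$ are tangent there, so they meet in at least two arcs, while $M$ meets $\{t=c\}$ in only one.
\end{itemize}
We will show that if pairs exist then there is a largest level, which contradicts (a).

\smallskip
\emph{Step 1: coordinates near a top edge.} Fix a top edge $l$. Give $\Pi=l\times\R$ the coordinates $(s,t)$, where $s$ is arc length on $l$. Let $\varphi_\lambda$ be the horizontal translation of length $\lambda$, towards $\Omega$, along the geodesic orthogonal to $l$ at $s=0$. Then $\varphi_\lambda(s,t)$ defines coordinates $(s,t,\lambda)$ on $\hr$, and $\lambda>0$ on $M$.

Let $S$ be the union of the vertical sheet of $l$ and the two horizontal sheets that it meets. For large $T$ and small horodisks, $S$ is as close to $\Pi$ as we wish. Since $M$ has bounded second fundamental form, the tangent planes of $S$ are then almost parallel to $\Pi$. The orbits of $\varphi$ leave $\Pi$ orthogonally and have curvature at most $1$, so they are transverse to $S$. Hence $s$ is strictly monotone on the level curves of $S$. For large $R$, the part of $S$ over
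\[
D=\{(s,t)\in\Pi:\ |s|\geq R\ \text{ or }\ t\geq R\}
\]
is therefore a graph $\Sigma_l=\{\varphi_{u(q)}(q):q\in D\}$, with $u>0$ and $u\to0$ as $\max\{|s|,t\}\to\infty$.

After increasing $R$ we also have
\begin{equation}\label{eq:first}
\varphi_\lambda(q)\notin M\qquad\text{for } q\in D,\ \lambda<u(q).
\end{equation}
Indeed, the orbit arc from $q$ to $\Sigma_l$ is short. So it lies either at great height near a fixed compact part of $l$, where there is no other vertical sheet, or over the horodisk at an endpoint of $l$. Over that horodisk there is at most one other horizontal sheet, whose top edge is the adjacent side of $\Omega$. The two sheets are disjoint graphs $x=f_j(y,t)$, and letting $t\to+\infty$ shows that the one in $S$ separates the other from $\Pi$. This proves~\eqref{eq:first}.

We use the same $R$ for all top edges. The union of the graphs $\Sigma_l$ contains $M\cap\{t\geq R\}$, and for each $c$ it contains all but a bounded part of $M\cap\{t\geq c\}$.

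\smallskip
\emph{Step 2: moving a pair away from infinity.} Suppose that a pair of level $c$ has its upper point in $\Sigma_l$. Put
\[
\delta=\sup\{u(q)-\lambda:\ q\in D,\ t(q)\geq c,\ \sigma_c\varphi_\lambda(q)\in M\}\geq 0 .
\]
This supremum is attained at some $(q,\lambda)$ with $t(q)>c$. If $\delta=0$, the given pair attains it. If $\delta>0$, it is attained because $\lambda>0$ and $u\to0$ at infinity in $D\cap\{t\geq c\}$, and \eqref{eq:first} excludes $t(q)=c$.

If $q$ were interior to $D$, then $\sigma_c\varphi_{-\delta}(\Sigma_l)$ would touch $M$ from one side, so $\sigma_c\varphi_{-\delta}(M)=M$. As $\inf_M\lambda=0$, this would give $\delta=0$ and $\sigma_cM=M$, which is false. Hence $q\in\partial D$, and so
\begin{equation}\label{eq:bound}
c<t(q)\leq R,\qquad |s(q)|\leq R,\qquad 0<\lambda\leq u(q).
\end{equation}
The upward vertical ray from $q$ stays in $D$ and $u\to0$ along it, so it contains a point $q'$, possibly $q$ itself, with $u(q')=\lambda$. Then $\varphi_\lambda(q')$ and $\sigma_c\varphi_\lambda(q)$ form a new pair, of level at least $c$. By~\eqref{eq:bound}, its lower point stays bounded when $c$ does.

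\smallskip
\emph{Step 3: conclusion.} Suppose that pairs exist, and let $c_0$ be the supremum of their levels. A pair of level greater than $R$ would have its upper point in some $\Sigma_l$, contradicting~\eqref{eq:bound}. So $c_0\leq R$. Take pairs whose levels tend to $c_0$. If their upper points diverge, they eventually lie in the graphs $\Sigma_l$, and we replace the pairs by those of Step 2. In either case we get a bounded sequence of pairs with levels tending to $c_0$. A subsequence converges, either to a pair of level $c_0$ or to a single point at height $c_0$ where the tangent plane is vertical. By (b), $c_0$ is a level in both cases, contradicting (a).

So there are no pairs, and by (b) no vertical tangent planes. Thus $M$ is a graph over a domain $G\subset\h^2$. Since $M$ is proper, $\partial G$ is the set of points of $\h^2$ over which $M$ accumulates at height $\pm\infty$, that is, the union of the edges. Hence $G$ is a component of the complement of finitely many complete geodesics, and it is convex. In the situation of the last assertion, $G$ is the interior of $\Omega$ and the boundary values alternate between $+\infty$ and $-\infty$.
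\end{proof}

\section{Embedded ends and meanders}\label{sec:emb}

The next lemma is the only restriction on the polygons that we need. It does not require the vertices to occupy distinct ideal points.

\begin{lem}\label{lem:meander}
The vertices of all the ends of $M$ have a cyclic order, compatible with their positions on $\partial_\infty\h^2$, in which no two top edges have interlaced endpoints, and no two bottom edges do.
\end{lem}

\begin{proof}
The horizontal sheets cut each plane $\h^2\times\{t\}$ in disjoint proper rays, one for each vertex. Order the vertices as these rays are ordered at infinity. Rays tending to different ideal points are ordered as those points are. Rays tending to the same point are ordered by the functions $f_j$, whose differences never vanish because $M$ is embedded. So the order does not depend on $t$.

The slice $M\cap\{t=T\}$ consists of disjoint properly embedded lines, one for each top edge $l_j$, whose two tails are the rays of $p_j$ and $p_{j+1}$. By the Jordan curve theorem, the tails of two such lines do not interlace. The slice $M\cap\{t=-T\}$ gives the same conclusion for the bottom edges.
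\end{proof}

Place the $2n$ vertices of one end at distinct points of a circle, in this order, and draw the edges as chords. The top edges form a non-crossing perfect matching, so do the bottom edges, and their union is a single cycle. This is a closed meander. We record it by the \emph{word} obtained by reading the indices of the vertices around the circle, starting from $p_1$.

\begin{lem}\label{lem:words}
Up to relabelling and reflection of the circle, a closed meander on $4$, $6$ or $8$ points has the word $12\cdots(2n)$ or one of the words
\[
125436,\qquad 12365478,\qquad 12745638,\qquad 12367854 .
\]
\end{lem}

\begin{proof}
Number the points of the circle consecutively by $\mathbb Z/2n$. Each chord has an even number of points on either side, so it joins an even point to an odd one.

Suppose first that one matching joins only neighbours, say it is $\{01,23,\dots\}$. Take a chord of the other matching, and the closed arc running in the positive direction from its even endpoint to its odd one. Both matchings preserve the set of points in this arc, so the arc contains all the points. Hence the other matching is $\{12,34,\dots\}$, and the word is $12\cdots(2n)$. From now on each matching has a chord joining non-neighbours, which forces $n\geq3$.

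If $n=3$, this chord is a diameter and determines the matching. The two diameters differ, so by symmetry they are $25$ and $14$. The cycle is $(014325)$, and the word is $125436$.

If $n=4$, this chord cuts off two neighbours, and the four points on its other side can be matched in two ways. So each matching is a rotation $A_j=A_0+j$ or $B_j=B_0+j$ of
\[
A_0=\{01,27,34,56\}\qquad\text{or}\qquad B_0=\{01,27,36,45\}.
\]
We have $B_4=B_0$, and the reflection $k\mapsto 1-k$ sends $A_j$ to $A_{-j}$ and $B_j$ to $B_{-j}$. Up to symmetry, this leaves the unions in the following table, which displays one cycle of each.
\[
\begin{array}{cccccc}
\toprule
 & j=0 & j=1 & j=2 & j=3 & j=4\\
\midrule
A_0\cup A_j & (01) & (56721034) & (56) & (01) & (0127)\\
B_0\cup B_j & (01) & (12745630) & (0145) & & \\
B_0\cup A_j & (01) & (45) & (45632701) & & \\
\bottomrule
\end{array}
\]
Each row has exactly one cycle through all eight points. Calling its points $p_1,\dots,p_8$ in the order shown gives the words $12365478$, $12745638$ and $12367854$, respectively.
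\end{proof}

\begin{remark}\label{rem:angles}
A word translates directly into positions at infinity. After a rotation, write $p_j=e^{i\theta_j}$ with $\theta_1=0$. By Lemma~\ref{lem:meander}, we can choose the $\theta_j\in[0,2\pi]$ to be non-decreasing along the word. Since $p_j\neq p_{j+1}$, the inequality between $\theta_j$ and $\theta_{j+1}$ is strict, and $\theta_{2n}<2\pi$. In particular, the word $12\cdots(2n)$ with $n\geq2$ gives a convex ideal polygon with $2n$ distinct vertices.
\end{remark}

\section{Embedded surfaces with small total curvature}\label{sec:low}

\subsection{Total curvature $-4\pi$}

\begin{teo}\label{th:conf4}
Suppose that $M$ has one end, of degree $2$. After an isometry and a relabelling, one of the following holds:
\begin{enumerate}
\item $0=\theta_1<\theta_2<\dots<\theta_6<2\pi$, and $M$ is a Scherk graph over an ideal hexagon;
\item $0=\theta_1<\theta_2<\theta_5<\theta_4<\theta_3<\theta_6<2\pi$;
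\item $0=\theta_1<\theta_2<\theta_5<\theta_4<\theta_3=\theta_6<2\pi$;
\item $0=\theta_1<\theta_2=\theta_5<\theta_4<\theta_3=\theta_6<2\pi$.
\end{enumerate}
\end{teo}

\begin{proof}
Apply Lemma~\ref{lem:words} and Remark~\ref{rem:angles}. The word $123456$ gives (1), by Proposition~\ref{prop:graph}. The word $125436$ gives
\[
0=\theta_1<\theta_2\leq\theta_5<\theta_4<\theta_3\leq\theta_6<2\pi .
\]
The relabelling $j\mapsto 2-j$, together with a reflection of $\h^2$, exchanges the two weak inequalities. So we are in case (2), (3) or (4) according to whether none, one or both of them are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:1}]
Formula~\eqref{eq:ctf} reads $2g+2r+\sum m_i=4$. If $r=2$, both ends have degree $0$, and $M$ is a horizontal catenoid by Theorem~\ref{th:schoen}. Otherwise $r=1$, and $m_1\neq0$ because $M$ is not a vertical plane. Hence $g=0$ and $m_1=2$. So $M$ is a disk and Theorem~\ref{th:conf4} applies.
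\end{proof}

\subsection{Total curvature $-6\pi$}

\begin{teo}\label{th:conf6}
Suppose that $M$ has one end, of degree $3$. After an isometry and a relabelling, one of the following holds:
\begin{enumerate}
\item $0=\theta_1<\theta_2<\dots<\theta_8<2\pi$, and $M$ is a Scherk graph over an ideal octagon;
\item $0=\theta_1<\theta_2<\theta_3\leq\theta_6<\theta_5<\theta_4\leq\theta_7<\theta_8<2\pi$;
\item $0=\theta_1<\theta_2\leq\theta_7\leq\theta_4<\theta_5<\theta_6\leq\theta_3\leq\theta_8<2\pi$;
\item $0=\theta_1<\theta_2<\theta_3\leq\theta_6<\theta_7<\theta_8\leq\theta_5<\theta_4\leq2\pi$.
\end{enumerate}
\end{teo}

\begin{proof}
These are the four words of length $8$ in Lemma~\ref{lem:words}, translated by Remark~\ref{rem:angles}. In case (1), Proposition~\ref{prop:graph} identifies $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:2}]
Now $2g+2r+\sum m_i=5$. If $g=0$ and $r=1$, then $M$ is a disk with $m_1=3$ and Theorem~\ref{th:conf6} applies. Otherwise $M$ has an end of degree $1$, and either $g=r=1$ or there is exactly one other end, of degree $0$. By Lemma~\ref{lem:words} and Remark~\ref{rem:angles}, the vertices $p_1,\dots,p_4$ of the end of degree $1$ form a convex quadrilateral.

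If $r=1$, Proposition~\ref{prop:graph} shows that $M$ is a Scherk graph, contradicting $g=1$.

If $r=2$, let $a,b$ be the vertices of the other end. They are joined by both a top and a bottom edge. By Lemma~\ref{lem:meander} no edge of the quadrilateral interlaces with them, so $a$ and $b$ are neighbours in the cyclic order. After relabelling, that order is $p_1,p_2,a,b,p_3,p_4$. The top edges $p_1p_2$, $ab$ and $p_3p_4$ are then distinct sides of $\Omega$, and the bottom edge $p_4p_1$ is none of them. This remains true if $a=p_2$ or $b=p_3$ as ideal points. By Proposition~\ref{prop:graph}, $M$ is a disk, contradicting $r=2$.
\end{proof}

\begin{remark}\label{rem:list}
With strict inequalities, (1)--(4) in Theorem~\ref{th:conf6} are the four generic cases of~\cite[Theorem 4.6]{CIR}. The degenerate cases arise by turning weak inequalities into equalities.

In (2), up to the symmetry $j\mapsto 2-j$, this gives the sub-cases (2.a) and (2.b) of~\cite{CIR}. In (4), up to $j\mapsto1-j$, it gives (4.a)--(4.e). In (3), the group generated by $j\mapsto2-j$ and $j\mapsto j+4$ permutes the four weak inequalities simply transitively, which leaves six degenerate cases. Four of them are (3.a)--(3.d), while (3.e) is the image of (3.b) under $j\mapsto j+4$. The remaining two are
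\begin{gather*}
0=\theta_1<\theta_2=\theta_7=\theta_4<\theta_5<\theta_6<\theta_3<\theta_8<2\pi,\\
0=\theta_1<\theta_2=\theta_7<\theta_4<\theta_5<\theta_6=\theta_3<\theta_8<2\pi.
\end{gather*}
The first has a triple point and no double point. The second has two double points, separated by two simple points on each side. No entry of the printed list has either pattern.

Both polygons arise from generic ones of type (3) by merging neighbouring vertices that are not joined by an edge, and the proof in~\cite{CIR} ends by admitting all such limits. So that proof also leads to exactly the list in Theorem~\ref{th:conf6}. Like the original, our theorem gives necessary conditions only, and we do not decide whether these two polygons bound embedded minimal surfaces.
\end{remark}

\end{document}
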